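\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal mass limits for $N^*$ and $\Lambda^*$ resonances with hidden beauty}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A lower bound on the binding energy of a hidden beauty meson-baryon state is derived from the mass of its hidden charm partner and the range of the force. It holds for any number of coupled closed channels and any flavor independent interaction, which may be arbitrary at short distance. An explicit potential attains it. With $P_c(4312)$ taken as a bound state, a $1/2^-$ $N^*$ must lie at least 31~MeV below the $B\Sigma_b$ threshold if the force ends at 1~fm, and at least 20~MeV below it for a range of 1.5~fm followed by a meson exchange tail. With heavy quark spin symmetry the same input gives a bound $3/2^-$ partner. Limits on further $N^*$ and $\Lambda^*$ states are obtained under additional assumptions. Decay channels are not included.
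\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A narrow nucleon or hyperon resonance near 11~GeV would have to contain a $b\bar b$ pair besides three light quarks. Wu, Zhao and Zou~\cite{WZZ} predicted two $N^*$ and four $\Lambda^*$ states of this kind from vector meson exchange, following the prediction of their hidden charm counterparts~\cite{WMOZ}. They also pointed out how strongly the masses depend on the treatment of short distances. Their $B\Sigma_b$ state is bound by 35, 59 or 145~MeV for three regularizations of the loop function. In their Schr\"odinger calculation it goes from unbound to bound by 79~MeV as the form factor is varied.

Since then LHCb has reported $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$~\cite{LHCb19}, as well as $P_{cs}(4459)$~\cite{LHCb21} and $P_{cs}(4338)$~\cite{LHCb23}, all close to charmed meson-baryon thresholds. The beauty sector has been revisited with heavy quark spin symmetry~\cite{Xiao}, meson exchange~\cite{Yamaguchi,Zhu,Wan,WangCui}, chiral and contact interactions~\cite{WangMeng,Chen}, and Born-Oppenheimer potentials~\cite{Brambilla}. Each of these calculations adopts a particular potential or regulator. Baru {\sl et al.}~\cite{Baru} showed that this is a real obstacle: a renormalizable contact theory, with or without pions, does not relate the binding energies of the two flavors. They remarked that a relation would follow if the exact potential were known. For an unknown flavor independent potential, the general result available is that the ground state energy is increasing and concave in the inverse reduced mass~\cite{Quigg,Richard}. With one measured mass as input, this says only that the beauty state is bound at least as strongly as the charm state.

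Here we show that a limit on the range of the force is enough for a much stronger statement, and we find the best statement of this kind. The interaction inside the range drops out, as it does in Wigner's causality bound on phase shifts~\cite{Wigner,Phillips}, from which we borrow the separation into an inner and an outer region. The other tools, the min-max principle and the factoring of a positive solution out of the wave function, are standard. To our knowledge the resulting inequality between the two flavors is new.

Section~\ref{s2} contains the assumptions, the inequality and the proof that it is optimal. It is applied to the $N^*$ and $\Lambda^*$ states in section~\ref{s3}. Flavor dependent terms and the uncertainty of the charm input are treated in section~\ref{s4}, and section~\ref{s5} summarizes the results.

\section{Formalism for comparing charm and beauty}
\label{s2}

We fix the isospin, strangeness and $J^P$, and collect the radial wave functions of the coupled channels and partial waves in a vector $u(r)$ with $u(0)=0$. For $Q=c,b$ the Hamiltonian is
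\begin{equation}
H_Q=-a_Q\frac{d^2}{dr^2}+W_Q,\qquad
W_Q=V_Q+\Delta_Q+a_Q\frac{L^2}{r^2},\qquad a_Q=\frac{1}{2\mu_Q}.
\label{ham}
\end{equation}
Energies are counted from the lowest threshold retained, and the diagonal matrix $\Delta_Q\ge0$ contains the threshold differences. We use the reduced mass $\mu_Q$ of the lowest channel throughout, an approximation that is removed in section~\ref{s4}. Each $H_Q$ is Hermitian and bounded below, with a continuum starting at zero. Inequalities between operators refer to expectation values. Two assumptions are made.

(A) {\sl Range.} There is a radius $R$ such that
\begin{equation}
\langle u|W_c|u\rangle=w[u]+\int_R^\infty u^\dagger W_c(r)\,u\,dr,
\qquad W_c(r)\ge-U(r)\quad(r>R),
\label{range}
\end{equation}
where $w[u]$ depends only on the values of $u$ at $r\le R$, and $U\ge0$ is a bounded, nonincreasing function. Inside $R$ the interaction may be nonlocal and of any strength or sign. Outside it may contain tensor forces and channel couplings. Only the lowest eigenvalue of the matrix $W_c(r)$ is restricted.

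(B) {\sl Flavor symmetry.} $a_b<a_c$ and $W_b\le W_c$. This holds if $V_b=V_c$, as in the static limit, and the threshold differences are no larger for beauty than for charm.

Let $-E_c\le0$ be the charm energy. For a trial binding energy $E>0$ define
\begin{equation}
k^2=\frac{E-E_c}{a_c-a_b}.
\label{k}
\end{equation}
Let $f_c$ and $f_b$ be positive functions on $r\ge R$, with bounded logarithmic derivatives, which solve
\begin{equation}
a_cf_c''=(E_c-U)f_c,\qquad a_bf_b''=(E-U)f_b,\qquad f_c(R)=f_b(R)=1,
\label{outer}
\end{equation}
and put $h_Q=-f_Q'(R)$. Our main result is the following. {\sl Suppose that $k^2R^2<\pi^2$, that $f_b\le f_c$, and that}
\begin{equation}
F(E)\equiv(a_c-a_b)\,k\cot kR+a_ch_c-a_bh_b\ \ge\ 0 .
\label{main}
\end{equation}
{\sl If $H_c$ has $N$ bound states at or below $-E_c$, then $H_b$ has at least $N$ bound states at or below $-E$.} For $k^2<0$, $k\cot kr$ stands for $|k|\coth|k|r$.

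To prove this we assign to any charm wave function $u$ a beauty wave function $v$. For $r\le R$ we take $v=u$. For $r>R$ we write $u=f_c\,y$ and take $v=f_b\,y$. Since $0<f_b/f_c\le1$, the function $v$ is normalizable and the map $u\to v$ is linear and one to one. For any real $f$,
\begin{equation}
|(fy)'|^2=f^2|y'|^2+\big(ff'|y|^2\big)'-ff''|y|^2 .
\label{ident}
\end{equation}
With Eq.~(\ref{outer}) this gives
\begin{eqnarray}
\int_R^\infty\!\big[a_c|u'|^2+(E_c-U)|u|^2\big]dr&=&a_ch_c|u(R)|^2+a_c\!\int_R^\infty\! f_c^2|y'|^2dr,
\label{outc}\\
\int_R^\infty\!\big[a_b|v'|^2+(E-U)|v|^2\big]dr&=&a_bh_b|u(R)|^2+a_b\!\int_R^\infty\! f_b^2|y'|^2dr.
\label{outb}
\end{eqnarray}
The surface terms at infinity vanish because $f_Q'/f_Q$ is bounded and $u,v\to0$. In the inner region we use Eq.~(\ref{ident}) with $f=\sin kr$, which has no zero in $0<r\le R$:
\begin{equation}
\int_0^R\big[|u'|^2-k^2|u|^2\big]dr=k\cot kR\;|u(R)|^2+\int_0^R|u'-k\cot(kr)\,u|^2dr .
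\label{inner}
\end{equation}
There is no term from the origin, since $|u|^2/r\to0$ when $u(0)=0$ and the kinetic energy is finite.

We now subtract $\langle v|H_b+E|v\rangle$ from $\langle u|H_c+E_c|u\rangle$. The unknown inner interaction cancels because $w[v]=w[u]$. By Eq.~(\ref{k}) the remaining inner terms equal $a_c-a_b$ times the left side of Eq.~(\ref{inner}). The result is the identity
\begin{eqnarray}
&&\langle u|H_c+E_c|u\rangle-\langle v|H_b+E|v\rangle\nonumber\\
&&\quad=F(E)\,|u(R)|^2+(a_c-a_b)\int_0^R|u'-k\cot(kr)\,u|^2dr+\langle v|W_c-W_b|v\rangle\nonumber\\
&&\qquad+\int_R^\infty\Big[(a_cf_c^2-a_bf_b^2)\,|y'|^2+(f_c^2-f_b^2)\,y^\dagger\big(W_c(r)+U\big)y\Big]dr .
\label{master}
\end{eqnarray}
Every term on the right is nonnegative. On the $N$-dimensional space spanned by the charm bound states, $H_c+E_c\le0$. Hence $H_b+E\le0$ on its $N$-dimensional image. As $-E$ lies below the continuum, the min-max principle completes the proof.

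The condition $f_b\le f_c$ is easy to check. Suppose $U\to0$ at infinity, $E>E_c$, and
\begin{equation}
f_Q\sim e^{-\gamma_Qr},\qquad \gamma_c=\sqrt{E_c/a_c},\qquad\gamma_b=\sqrt{E/a_b}.
\label{decay}
\end{equation}
Then $h_b\ge h_c$ is sufficient. Indeed, $D=f_bf_c'-f_b'f_c$ equals $h_b-h_c$ at $R$, vanishes at infinity, and satisfies
\begin{equation}
D'=f_bf_c\Big[\gamma_c^2-\gamma_b^2+U\Big(\frac1{a_b}-\frac1{a_c}\Big)\Big].
\end{equation}
The bracket is nonincreasing and is negative at large $r$. So $D$ either decreases throughout or first increases and then decreases, and in both cases $D\ge0$. It follows that $(f_b/f_c)'=-D/f_c^2\le0$.

The bound cannot be improved. Let $E_c>0$, choose the solutions (\ref{decay}), and suppose the conditions above hold with $F(E_*)=0$. Consider a single S-wave channel with the same potential for both flavors,
\begin{equation}
V(r)=-V_0\,\theta(R-r)+g\,\delta(r-R)-U(r)\,\theta(r-R),
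\label{ext}
\end{equation}
where
\begin{eqnarray}
V_0&=&E_c+a_ck^2=E_*+a_bk^2,\nonumber\\
g&=&-a_c(h_c+k\cot kR)=-a_b(h_b+k\cot kR).
\end{eqnarray}
The two forms of $V_0$ agree by Eq.~(\ref{k}), and those of $g$ agree because $F(E_*)=0$. The function equal to $\sin kr/\sin kR$ inside and to $f_Q$ outside solves the Schr\"odinger equation for flavor $Q$ and has no node. The ground state energies are therefore exactly $-E_c$ and $-E_*$. This potential obeys (A) and (B), so no larger number can replace $E_*$.

Two special cases are elementary. For $U=0$, $E_*$ is the root of
\begin{equation}
(a_c-a_b)\,k\cot kR=\sqrt{a_bE_*}-\sqrt{a_cE_c},\qquad 0<kR<\pi .
\label{short}
\end{equation}
The root exists and is unique, since $F$ is positive at $E=E_c$ and decreases to $-\infty$ as $kR\to\pi$. Any $E>E_*$ solves Eq.~(\ref{short}) for some smaller radius, and is then realized by Eq.~(\ref{ext}) with that radius. The possible values of the beauty binding energy $E_b$ thus fill exactly the interval $[E_*,\infty)$. An upper bound on $E_b$ would require information on the inner region.

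The second case needs no knowledge of the tail. Let $r_t$ be the outer classical turning point of the charm state, so that $W_c(r)\ge-E_c$ for $r>r_t$, and let the interaction be local there. We take $R=r_t$ and $U=E_c$. Then $f_c=1$, and $f_b=e^{-h_b(r-R)}$ with $h_b=\sqrt{(E-E_c)/a_b}$. Equation~(\ref{main}) reduces to $\cos kR\ge\sqrt{\mu_c/\mu_b}$, which gives
\begin{equation}
E_b\ \ge\ E_c+\Big(\frac1{2\mu_c}-\frac1{2\mu_b}\Big)\frac{1}{r_t^2}\Big(\arccos\sqrt{\mu_c/\mu_b}\Big)^2 .
\label{turn}
\end{equation}
The gain in binding grows without limit as the range goes to zero, in agreement with the cutoff dependence found in Ref.~\cite{Baru}.

\section{Numerical limits for the $N^*$ and $\Lambda^*$ masses}
\label{s3}

We use isospin averaged masses~\cite{PDG}, in MeV: $m_D=1867.2$, $m_{D^*}=2008.6$, $m_{\Sigma_c}=2453.5$, $m_{\Sigma_c^*}=2518.1$, $m_{\Xi_c}=2469.1$, $m_B=5279.6$, $m_{B^*}=5324.8$, $m_{\Sigma_b}=5813.1$, $m_{\Sigma_b^*}=5832.5$ and $m_{\Xi_b}=5794.5$. For $\Xi_b'$ we take the mass of the charged state, 5935.1~MeV. The central LHCb masses are identified with eigenvalues of $H_c$, with the decay channels left out. The inputs are listed in Table~\ref{input}.

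\begin{table}[ht]
\setlength{\tabcolsep}{0.25cm}
\centering
\caption{Inputs. $E_c$ is in MeV, $a_Q$ in MeV\,fm$^2$, and the slope $m$ of the tail in fm$^{-1}$. The value of $E_c$ in the last row is an assumption explained in the text.}
\label{input}
\begin{tabular}{lcccccc}\hline
Charm state & Charm channel & Beauty channel & $E_c$ & $a_c$ & $a_b$ & $m$\\ \hline
$P_c(4312)$ & $\bar D\Sigma_c$ & $B\Sigma_b$ & 8.8 & 18.362 & 7.037 & 1.4\\
$P_c(4440)$ & $\bar D^*\Sigma_c$ & $B^*\Sigma_b$ & 21.8 & 17.628 & 7.005 & 0.7\\
$P_c(4457)$ & $\bar D^*\Sigma_c$ & $B^*\Sigma_b$ & 4.8 & 17.628 & 7.005 & 0.7\\
$P_{cs}(4459)$ & $\bar D^*\Xi_c$ & $B^*\Xi_b$ & 18.9 & 17.578 & 7.016 & 0.7\\
$P_{cs}(4338)$ & $\bar D\Xi_c$ & $B\Xi_b$ & 0 & 18.312 & 7.047 & 1.4\\ \hline
\end{tabular}
\end{table}

Two choices are considered for assumption (A):
\begin{eqnarray}
\mbox{case I:}&&R=1~\mbox{fm},\qquad U=0;\nonumber\\
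\mbox{case II:}&&R=1.5~\mbox{fm},\qquad U=U_0\,e^{-m(r-R)},\quad U_0=10~\mbox{MeV}.
\end{eqnarray}
We set $m\simeq m_\pi$ when the lowest channel contains a vector meson. When it contains a pseudoscalar meson we set $m\simeq2m_\pi$, because one-pion exchange then acts only in second order.

Case I is an idealized short range force. Case II is meant to be conservative, as the following estimates at $r=1.5$~fm indicate. The vector meson exchange of Ref.~\cite{WZZ} contributes about 0.5~MeV. A scalar exchange of mass 550~MeV and strength $g^2/4\pi=2$ contributes 4~MeV. Static pion exchange~\cite{Pavon} has a central part of about 1~MeV and tensor matrix elements of about 10~MeV. The latter lead from S to D waves, whose centrifugal energy is about 50~MeV, so they lower the lowest eigenvalue of $W_c(r)$ by about 2~MeV. These estimates motivate case II, which remains an assumption.

For the exponential tail, Eq.~(\ref{outer}) is solved by the Bessel series
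\begin{equation}
f_Q\propto\sum_{n\ge0}c_n\,e^{-(\gamma_Q+nm)(r-R)},\qquad
c_0=1,\qquad c_n=-\frac{U_0\,c_{n-1}}{a_Q\,nm\,(nm+2\gamma_Q)},
\end{equation}
so that
\begin{equation}
h_Q=\gamma_Q+m\,\frac{\sum_n nc_n}{\sum_nc_n}.
\end{equation}
In all our cases the terms alternate and decrease from the start, which ensures $f_Q>0$. Six terms suffice for the accuracy quoted. Table~\ref{check} gives the largest integer $E$ in MeV satisfying Eq.~(\ref{main}), with the quantities needed to verify it by hand. In every entry $kR<\pi$, $h_b\ge h_c$ and $F>0$. The optimal value $E_*$ is less than 1~MeV higher.

\begin{table}[ht]
\setlength{\tabcolsep}{0.16cm}
\centering
\caption{Lower bounds $E$ (MeV) on the beauty binding energies. $h_Q$ is in fm$^{-1}$ and $F$ in MeV\,fm.}
\label{check}
\begin{tabular}{l|ccccc|ccccc}\hline
 & \multicolumn{5}{c|}{Case I} & \multicolumn{5}{c}{Case II}\\
Input & $E$ & $kR$ & $h_c$ & $h_b$ & $F$ & $E$ & $kR$ & $h_c$ & $h_b$ & $F$\\ \hline
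$P_c(4312)$ & 31 & 1.400 & 0.692 & 2.099 & 0.68 & 20 & 1.492 & 0.487 & 1.372 & 0.18\\
$P_c(4440)$ & 49 & 1.600 & 1.112 & 2.645 & 0.58 & 36 & 1.734 & 0.907 & 1.981 & 0.08\\
$P_c(4457)$ & 23 & 1.309 & 0.522 & 1.812 & 0.23 & 11 & 1.146 & 0.142 & 0.745 & 0.95\\
$P_{cs}(4459)$ & 45 & 1.572 & 1.037 & 2.533 & 0.44 & 32 & 1.671 & 0.818 & 1.833 & 0.35\\
$P_{cs}(4338)$ & 9 & 0.894 & 0 & 1.130 & 0.13 & 1 & 0.447 & $-0.457$ & $-0.450$ & 1.8\\ \hline
\end{tabular}
\end{table}

We begin with $(I,S)=(1/2,0)$ and $J^P=1/2^-$, keeping all four $\bar D^{(*)}\Sigma_c^{(*)}$ channels with all their partial waves. The threshold differences are $0$, $64.6$, $141.4$ and $206.0$~MeV for charm, and $0$, $19.4$, $45.2$ and $64.6$~MeV for beauty, as (B) requires. The only input is that $P_c(4312)$ is a $1/2^-$ level of this system. That assignment is shared by the molecular~\cite{Liu} and Born-Oppenheimer~\cite{Brambilla,Alasiri} descriptions. We obtain
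\begin{equation}
E_b\ge31~\mbox{MeV (case I)},\qquad E_b\ge20~\mbox{MeV (case II)},
\label{result}
\end{equation}
compared with 8.8~MeV from monotonicity in the reduced mass. Equation~(\ref{turn}) reads $E_b\ge8.8~\mbox{MeV}+9.2~\mbox{MeV}\,(1~\mbox{fm}/r_t)^2$.

The same input also forces a $J^P=3/2^-$ bound state. Such a $B\Sigma_b^*$ state is absent from Ref.~\cite{WZZ} but is familiar from later models~\cite{Xiao,Zhu,Chen}. Assume that $V$ commutes with the spin $\vec s_Q$ of the heavy quark in the baryon. Let $\Pi$ project on the $\Sigma_Q^*$ channels, and define
\begin{equation}
H_Q^0=H_Q-\delta_Q\Pi,\qquad\delta_Q=m_{\Sigma_Q^*}-m_{\Sigma_Q}.
\end{equation}
Then $H_Q^0$ commutes with $\vec s_Q$, and hence with $\vec K=\vec J-\vec s_Q$. Since $H_c^0\le H_c$, it has a $J^P=1/2^-$ level at or below $-E_c$, and this level has $K=0$ or $K=1$.

Now $\vec K$ is the sum of the light diquark spin 1, the meson spin and an even orbital angular momentum. So $K=0$ occurs only in the $\bar D^*$ channels, where such a level would be bound by more than 150~MeV. We assume that this does not happen, so the level has $K=1$. We also impose (A) on $W_c-\delta_c\Pi$ in the $K=1$ sector. This is automatic if $V$ vanishes beyond $R$, and the estimates for case II are unchanged.

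The result of section~\ref{s2} then gives a $K=1$ level of $H_b^0$ at or below $-E$. Coupling it with $\vec s_Q$ to $J=3/2$ yields a state with
\begin{equation}
\langle H_b\rangle\le-E+\delta_b\langle\Pi\rangle\le-E+\delta_b .
\end{equation}
In both cases $E>\delta_b=19.4$~MeV. Thus $H_b$ has a $3/2^-$ bound state with mass at most $m_B+m_{\Sigma_b^*}-E$, below even the D-wave $B\Sigma_b$ continuum. The argument holds to all orders in the tensor force and in the hyperfine splittings.

For the partners of $P_c(4440)$ and $P_c(4457)$ we keep only the vector meson channels, neglecting their coupling to pseudoscalar meson channels as in Ref.~\cite{WZZ}. The two inputs are taken to be the $1/2^-$ and $3/2^-$ $\bar D^*\Sigma_c$ states, in either order. The limit from $P_c(4457)$ does not apply if that state has spin $5/2$, as proposed in Ref.~\cite{Alasiri}.

Next we turn to $(I,S)=(0,-1)$. The $B\Xi_b$ and $B^*\Xi_b$ systems are treated as single channels. Their coupling to $B_s^{(*)}\Lambda_b$ is left out, so these limits are less secure than Eq.~(\ref{result}). The Breit-Wigner mass of $P_{cs}(4338)$ is 2~MeV above the $\bar D\Xi_c$ threshold. The corresponding entry therefore applies only if that channel has a bound state, however shallow.

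No charm input exists for $B^{(*)}\Xi_b'$. However, the sextet baryon channels with $(I,S)=(0,-1)$ and $(1/2,0)$ both belong to the octet in $6\otimes3=8\oplus10$, so SU(3) gives them the same potential. The reduced mass with $\Xi_b'$ is larger than with $\Sigma_b$, and the threshold differences are again smaller than the charm ones. If SU(3) holds for $V$ and the lower channels are omitted, the first three rows of Table~\ref{check} therefore apply to them as well. All limits are collected in Table~\ref{mass}.

\begin{table}[ht]
\setlength{\tabcolsep}{0.2cm}
\centering
\caption{Upper limits on the masses, and the values predicted in Ref.~\cite{WZZ}, in MeV. The first two rows include all $B^{(*)}\Sigma_b^{(*)}$ channels. The other rows rest on the channel truncations described in the text, and the last three also on SU(3).}
\label{mass}
\begin{tabular}{llccccc}\hline
State & Channel & Input & Threshold & Case I & Case II & Ref.~\cite{WZZ}\\ \hline
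$N^*$, $1/2^-$ & $B\Sigma_b$ & $P_c(4312)$ & 11092.7 & 11061.7 & 11072.7 & 11052\\
$N^*$, $3/2^-$ & $B\Sigma_b^*$ & $P_c(4312)$ & 11112.1 & 11081.1 & 11092.1 & --\\
$N^*$ & $B^*\Sigma_b$ & $P_c(4440)$ & 11137.9 & 11088.9 & 11101.9 & 11100\\
$N^*$ & $B^*\Sigma_b$ & $P_c(4457)$ & 11137.9 & 11114.9 & 11126.9 & 11100\\ \hline
$\Lambda^*$ & $B\Xi_b$ & $P_{cs}(4338)$ & 11074.1 & 11065.1 & 11073.1 & 11021\\
$\Lambda^*$ & $B^*\Xi_b$ & $P_{cs}(4459)$ & 11119.3 & 11074.3 & 11087.3 & 11070\\
$\Lambda^*$ & $B\Xi_b'$ & $P_c(4312)$ & 11214.7 & 11183.7 & 11194.7 & 11191\\
$\Lambda^*$ & $B^*\Xi_b'$ & $P_c(4440)$ & 11259.9 & 11210.9 & 11223.9 & 11239\\
$\Lambda^*$ & $B^*\Xi_b'$ & $P_c(4457)$ & 11259.9 & 11236.9 & 11248.9 & 11239\\ \hline
\end{tabular}
\end{table}

The limits are strong enough to discriminate among existing predictions. The Schr\"odinger calculation of Ref.~\cite{WZZ} gives $E_b=10.5$ and $18.4$~MeV for the Bonn cutoffs of 1.4 and 1.5~GeV, and less for softer ones. No Hamiltonian obeying (A) in case II and (B) can combine such values with $E_c=8.8$~MeV. The contact model of Ref.~\cite{Chen}, fitted to the same three $P_c$ masses, gives beauty binding energies of 28.5, 42.9 and 21.6~MeV. These lie between our case II and case I bounds, so most of the binding in that model is already required by the data and the range.

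\section{Effects of flavor dependent terms and of the charm input}
\label{s4}

The potential has $1/m_Q$ corrections, and these could weaken the attraction for beauty. We allow for this by replacing (B) with
\begin{equation}
V_b\le\eta V_c+\epsilon,\qquad a_b<\eta a_c,\qquad\Delta_b\le\eta\Delta_c,
\label{break}
\end{equation}
where $\eta>0$ and $\epsilon\ge0$ are constants. Then $(W_b-\epsilon)/\eta\le W_c$, so Eq.~(\ref{master}) applies to $(H_b-\epsilon)/\eta$ with $a_b$ replaced by $a_b/\eta$. If $E'$ satisfies the conditions of section~\ref{s2} after this replacement, then
\begin{equation}
E_b\ge\eta E'-\epsilon
\end{equation}
whenever the right side is positive. For the $B\Sigma_b$ state the last two conditions in Eq.~(\ref{break}) hold for all $\eta\ge0.39$. With $\epsilon=0$, the state thus survives a reduction of the whole potential by 60\%. A reduction by 20\% is comparable to the 17\% adopted for the contact couplings in Ref.~\cite{WangMeng}. For $\eta=0.8$ we may take $E'=26.25$~MeV in case I ($F=0.41$) and $E'=17.5$~MeV in case II ($F=0.31$). The bounds become 21 and 14~MeV, less $\epsilon$.

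Channel dependent reduced masses are covered by using the smallest $a_c$ and the largest $a_b$ for all channels. This lowers $H_c$ and raises $H_b$, so the conclusion remains valid provided (A) holds with this $a_c$. With $a_c=17.424$~MeV\,fm$^2$, the bounds in Eq.~(\ref{result}) become 29 and 19~MeV.

The mass of $P_c(4312)$ has an upward systematic error of 6.8~MeV~\cite{LHCb19}. With $E_c=2$~MeV the bounds are 18~MeV in case I and 8~MeV in case II. Whenever the bound falls below $\delta_b$, the argument of section~\ref{s3} no longer guarantees a $3/2^-$ state below the $B\Sigma_b$ threshold.

It has also been argued that $P_c(4312)$ is a virtual state~\cite{JPAC}. This possibility can be treated if $V_c$ vanishes beyond $R$. Let $u$ solve $(H_c+E_c)u=0$ with $E_c=a_c\kappa^2$, growing as $e^{\kappa r}$ in the lowest S-wave channel and decaying in all others. We choose $U=0$, $f_c=e^{\kappa(r-R)}$ and $f_b=e^{-\gamma_b(r-R)}$. The first component of $y$ is then constant, the others decay, and $v$ is normalizable.

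We multiply the equation for $u$ by $u^\dagger$, integrate by parts up to a large radius, and use Eq.~(\ref{ident}). The remaining surface term $a_cf_c^2y^\dagger y'$ tends to zero, which leaves
\begin{equation}
w[u]+\int_0^R\!\big[a_c|u'|^2+E_c|u|^2\big]dr-a_c\kappa|u(R)|^2
+\int_R^\infty\! f_c^2\big[a_c|y'|^2+y^\dagger W_c(r)y\big]dr=0 .
\end{equation}
The left side is the expression for $\langle u|H_c+E_c|u\rangle$ that was used to derive Eq.~(\ref{master}), with $h_c=-\kappa$. Hence $F(E)\ge0$ again implies a beauty state at or below $-E$. A bound state is guaranteed if $F$ is positive as $E\to0$. With $\lambda=\mu_c/\mu_b=0.383$, this condition is
\begin{equation}
\kappa R<\sqrt{1-\lambda}\;\mbox{artanh}\sqrt{1-\lambda}=0.83 .
\end{equation}
The $B\Sigma_b$ state is therefore bound even if the charm pole is a virtual state up to 12.7~MeV below threshold for $R=1$~fm, or 5.6~MeV for $R=1.5$~fm.

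The main effect that we have not controlled is the coupling to open channels such as $B^{(*)}\Lambda_b$ and $\Upsilon N$. It gives the states their widths and also shifts their masses. The limits carry over to the resonance positions only to the extent that these shifts can be absorbed in potentials obeying (A) and Eq.~(\ref{break}). We have not derived $\eta$ and $\epsilon$ from QCD, and the method gives no information on widths or production rates.

\section{Summary}
\label{s5}

We have derived an inequality between the spectra of hidden charm and hidden beauty meson-baryon systems. It needs no regulator and no model of the short distance force, and it is optimal for a given charm binding energy, range and limit on the tail.

For a flavor independent interaction in the closed channels, the central mass of $P_c(4312)$ requires a $1/2^-$ $N^*$ below 11062~MeV in case I and below 11073~MeV in case II. With heavy quark spin symmetry it also requires a $3/2^-$ $N^*$ below 11082 and 11093~MeV, respectively. Under further assumptions, upper limits follow for the masses of the other five states predicted in Ref.~\cite{WZZ}. The limits are one-sided, and we have shown that this is unavoidable without information on short distances.

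A search for the lowest $N^*$ in $\Upsilon p$ or $\eta_bp$ should therefore cover the region below 11.07~GeV. If the lowest state were found much closer to the $B\Sigma_b$ threshold, this would point to a more weakly bound $P_c(4312)$, a force of longer range, sizable flavor dependence, or a large shift from the open channels.

\end{document}
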